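# Every Approximation Algorithm Can Be Made Private

Claude

*Autonomous unpublished manuscript*

### The Cost of Differential Privacy without Tunability, in Polynomial and Sublinear Time

**Abstract.** We show that every approximation algorithm for a real-valued function of low sensitivity can be made differentially private with essentially the same approximation ratio, and we determine the cost. The transformation of Blocki, Grigorescu, Mukherjee and Zhou needs an algorithm whose error can be tuned to be arbitrarily small. Ours has no such requirement.

For constants $c\ge1$ and $\eta>0$, we turn a $c$-approximation into an $\varepsilon$-differentially private $(c+\eta)$-approximation with failure probability $\beta$. The additive error is $O(t)$ times the sensitivity, where $t=O(\varepsilon^{-1}\log(2/\beta))$. A polynomial-time algorithm then takes time $n^{O(t)}$, a linear sketch grows by a factor of $O(t\log n)$, and an algorithm with $q$ adaptive queries makes $(qt\log n)^{O(t)}$ queries. In particular, for constant $\varepsilon$ and $\beta$, private and non-private query complexity are polynomially related, up to logarithmic factors.

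The exponent is optimal even for transformations that are not black-box: some functions need $q^{\Omega(t)}$ queries. With high-probability accuracy, this gives an exponential separation between private and non-private sublinear algorithms for a single real output. Finally, for algorithms with a constant number of rounds of queries, we obtain polynomial dependence on $1/\varepsilon$ and $\log(1/\beta)$, at the price of a larger additive error.

## 1 Introduction

Many functions can be approximated efficiently only up to a fixed factor. The size of a minimum vertex cover, for example, has a polynomial-time 2-approximation, but it is NP-hard to approximate arbitrarily well. Similar barriers arise when an algorithm may read only a small part of its input.

When the input is personal data, we also want the estimate to be differentially private (DP) [DMNS06]. If $f$ can be computed exactly and changes little when one record changes, then a small amount of noise suffices. An approximation algorithm, however, may jump from one end of its allowed range to the other when one record changes. Adding enough noise to hide such a jump degrades a ratio of $c$ to $c^{\Theta(1/\varepsilon)}$.

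Blocki, Grigorescu, Mukherjee and Zhou [BGMZ23] asked which approximation algorithms can be made private, and whether an efficient black-box method exists. They gave one for *tunable* algorithms, which can be run at so high an accuracy that the jumps become small. They noted that this excludes algorithms with a fixed ratio, such as those for vertex cover. They also asked whether a loss in efficiency is necessary. This leaves the general question:

> *Can every approximation algorithm be made private without losing its approximation ratio? If so, at what cost?*

We answer the first question positively for real-valued functions in polynomial time, in sublinear time, and for linear sketches. We answer the second with matching bounds on the exponent of the query complexity.

### 1.1 Our Contributions

Inputs are strings in $\Sigma^n$ over an arbitrary alphabet, and neighboring inputs differ in one position. Graphs and streams are treated later.

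**Definition 1.1.** For $c\ge1$ and $\kappa\ge0$, an algorithm $\mathcal A$ is a *$(c,\kappa)$-approximation* of $f\ge0$ if for every $x$, with probability at least $2/3$,
$$f(x)-\kappa\le\mathcal A(x)\le cf(x)+\kappa.$$

A two-sided guarantee can be put in this form by rescaling. The parameters $c$ and $\kappa$ are fixed, and we have no control over them.

**General framework.** Our first result needs no assumption on the approximation algorithm.

**Theorem 1.2.** *Let $f:\Sigma^n\to[0,M]$ have sensitivity $\Delta$, with $M/\Delta\le\mathrm{poly}(n)$. Let $\mathcal A$ be a $(c,\kappa)$-approximation of $f$ that reads at most $q$ positions. For all $\varepsilon,\eta,\beta\in(0,1]$, there are $t=O\big(\frac1\varepsilon\log\frac{2c}{\eta\beta}\big)$ and an algorithm $\mathcal A'$ such that:*

1. *(Privacy) $\mathcal A'$ is $\varepsilon$-DP.*
2. *(Accuracy) For every $x$, with probability at least $1-\beta$,*
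$$f(x)-\kappa-4t\Delta\ \le\ \mathcal A'(x)\ \le\ \big(c+\eta(c-1)\big)f(x)+(1+\eta)\kappa+12ct\Delta.\tag{1}$$
3. *(Resource) $\mathcal A'$ accesses $x$ only by running $\mathcal A$ on copies of $x$ in which at most $4t$ positions are overwritten by a fixed symbol. It makes $\min(n,\,qt\log n)^{O(t)}$ such runs.*

For constant parameters, polynomial time remains polynomial and polylogarithmic query complexity remains polylogarithmic. The result extends to edge privacy in the general graph query model (Corollary 4.3).

When $q$ is polynomial in $n$, this bound need not be sublinear. If an additive error of $\gamma n\Delta$ is acceptable, the overhead drops to a constant (Corollary 4.1).

**Lower bound.** The exponent cannot be improved, even by a private algorithm designed from scratch.

**Theorem 1.3.** *There is a constant $R_0$ for which the following holds. Let $c>1$, $\varepsilon\in(0,1]$, $\beta\in(0,1/20]$, and $s=\lfloor\frac1\varepsilon\ln\frac1{5\beta}\rfloor$. For every integer $R\ge\max(R_0,s)$, there are $n=R^{\Theta(s)}$ with $n\geq1/\beta$, an alphabet of size $\mathrm{poly}(n)$, and a function $f$ on $\Sigma^n$ with sensitivity at most 1, such that:*

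1. *(Non-private) $f$ has a deterministic $(c,0)$-approximation that makes $O(R^3)$ queries.*
2. *(Private) Let $1\le c'<c^2$, $\kappa'<(1-c'/c^2)R/4$, and $\delta\le\varepsilon\beta$. Suppose an $(\varepsilon,\delta)$-DP algorithm outputs, on every $x$, a value in $[f(x)-\kappa',\,c'f(x)+\kappa']$ with probability at least $1-\beta$. Then it makes more than $R^{s/4}$ queries.*

Thus the cost of preserving the ratio is $q^{\Theta(\varepsilon^{-1}\log(1/\beta))}$. At the high-probability accuracy considered in [BGMZ23], the gap is exponential.

**Corollary 1.4.** *For every constant $a$, there is a family of sensitivity-1 functions with a deterministic 2-approximation that makes $\mathrm{polylog}(n)$ queries, but for which every $(1,1/n)$-DP algorithm achieving ratio $3.99$ and additive error $\log^a n$ with probability $1-1/n$ makes $n^{\Omega(1)}$ queries.*

These functions are defined on all inputs. The Laplace mechanism, which reads the whole input, estimates them within $O(\log n)$.

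**Algorithms with few rounds.** The lower bound allows additive error polynomial in $q$, but smaller than $q$. With a larger additive error, the number of rounds of adaptivity can replace $t$ in the exponent.

**Theorem 1.5.** *Let $\mathcal A$ make at most $q$ queries in $r\le q$ rounds and output an element of a finite set $Y\subset\mathbb R$. For $\varepsilon,\beta\in(0,1]$, there are $k=\big(\frac{2q}\varepsilon\log\frac{2|Y|}\beta\big)^{O(r)}$ and an algorithm $\mathcal A'$ such that:*

1. *(Privacy) $\mathcal A'$ is $\varepsilon$-DP.*
2. *(Accuracy) If $I$ is an interval with $\Pr[\mathcal A(y)\in I]\ge2/3$ for every $y$ within Hamming distance $k$ of $x$, then $\Pr[\mathcal A'(x)\in I]\ge1-\beta$.*
3. *(Query) $\mathcal A'$ makes at most $k$ queries.*

So the ratio is preserved exactly, with extra additive error $ck\Delta$. For constant $\varepsilon$, every constant-query algorithm with polynomially many outputs can be made private and accurate with high probability using $\mathrm{polylog}(n)$ queries.

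| Model | Non-private cost | Private cost | Extra additive error |
|---|---|---|---|
| Polynomial time | $\mathrm{poly}(n)$ | $n^{O(t)}$ | $O(t\Delta)$ |
| Queries to a string or graph | $q$ | $(qt\log n)^{O(t)}$ | $O(t\Delta)$ |
| Queries, coarse error | $q$ | $q\cdot(t/\gamma)^{O(t)}$ | $O(\gamma n\Delta)$ |
| Queries in $r$ rounds | $q$ | $k$ of Theorem 1.5 | $O(k\Delta)$ |
| Linear sketch | $S$ bits | $O(St\log n)$ bits | $O(t\Delta)$ |
| Queries, lower bound | $q$ | $q^{\Omega(t)}$ | allows $\Theta(q^{1/3}\Delta)$ |

*Table 1: Summary for constant $c$ and $\eta$.*

### 1.2 Our Techniques

**Moving the input.** Since we cannot shrink the jumps of $\mathcal A$, we measure how far the input is from a jump. Fix a threshold, and let $b(x)=\pm t$ record on which side of it $\mathcal A(x)$ lies. We replace $b$ by a min–max envelope, in which two players in turn erase positions at unit cost. The envelope has constant sensitivity, and it equals $b(x)$ when no small erasure changes $b$.

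**Computing the envelope locally.** There are $n^{\Theta(t)}$ possible erasures. But an erasure can affect a run of $\mathcal A$ only if it contains a position that the run reads. We show that *both* players can be restricted to search trees with branching factor about $q$. This computes the envelope exactly, so positions that are never read cannot leak through it.

**Selecting a threshold.** A direct use of the exponential mechanism would put the logarithm of the number of thresholds in the exponent. We avoid this by summing envelopes along progressions whose step is the approximation gap. On neighboring inputs, at most one term of each progression differs.

**The lower bound.** We hide a set $S$ of $s$ positions such that flipping $S$ changes the answer, yet the input looks stable both before and after the flip. The rule that consults $S$ is stored in the input as a randomly relabeled branching program. Running the program is cheap, while inspecting it reveals no more than running it.

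### 1.3 Related Work

**Private approximation.** Both [BGMZ23] and Tětek [Tet22] add noise that scales with the error of the non-private algorithm, and so they need to tune that error to preserve accuracy. Gogate, Tomashevsky and Zhou [GTZ26] treat continual release of monotone statistics, again for tunable algorithms. Blocki, Grigorescu and Mukherjee [BGM22] privatize particular fixed-ratio sublinear algorithms by individual analyses. Our handling of the failure probability of $\mathcal A$, by clipping and then mixing with a uniform output, is taken from [BGMZ23].

**Black-box functions.** The closest work is by Linder, Raskhodnikova, Smith and Steinke [LRSS25]. They privately evaluate any black box with range $Y$ using $n^{O(\lambda)}$ calls, where $\lambda=O(\varepsilon^{-1}\log(|Y|/\beta))$. The output lies between the extreme values of the black box on subsets that omit at most $\lambda$ records.

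Applied to a constant-factor approximation, this already gives time $n^{O(\log\log n)}$ for constant parameters. The first row of Table 1 is therefore a modest step from their work. The sublinear-time results and Theorem 1.3 are our main contributions.

Our envelope is a discrete Lasry–Lions regularization [LL86], and is close to the monotonization of [LRSS25] and to inverse sensitivity [AD20]. Bounded search trees are standard in parameterized algorithms [DF99]. Erasing records in groups, as in Corollary 4.1, follows [NRS07, SS25]. Theorem 1.5 extends to several rounds the idea of ignoring frequently queried positions, due to Katz and Trevisan [KT00].

**Separations.** Blocki, Fichtenberger, Grigorescu and Mukherjee [BFGM25] show that privacy and sublinear time can conflict for one-way marginals, whose output has high dimension. Space separations appear in [DSWZ23, ELM26]. Theorem 1.3 concerns a single real output.

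Our hard pair of nearby inputs is in the spirit of the oracle lower bound in [LRSS25]. That bound concerns mechanisms that must be private for every black box, whereas ours concerns one known function. Hiding a graph by random relabeling follows [CCD+03].

## 2 Preliminaries

An algorithm $\mathcal M$ is *$(\varepsilon,\delta)$-DP* if $\Pr[\mathcal M(x)\in W]\le e^\varepsilon\Pr[\mathcal M(x')\in W]+\delta$ for all neighbors $x,x'$ and all events $W$. It is *$\varepsilon$-DP* if $\delta=0$. The *sensitivity* of a function is an upper bound on its change between neighbors. Query bounds are worst-case, and real arithmetic is taken to be exact. We write $[v]_+=\max(v,0)$.

**Fact 2.1 (Group privacy).** *If $\mathcal M$ is $(\varepsilon,\delta)$-DP and $x,x'$ differ in $s$ positions, then $\Pr[\mathcal M(x)\in W]\le e^{\varepsilon s}\big(\Pr[\mathcal M(x')\in W]+\delta/\varepsilon\big)$.*

**Fact 2.2 (Exponential mechanism [MT07]).** *Draw $j$ from a finite set with probability proportional to $e^{-P_j}$. If every $P_j$ changes by at most $d$, then every probability changes by a factor of at most $e^{2d}$.*

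## 3 General Transformation for Approximation Algorithms

We work in an abstract setting that covers strings, graphs and streams.

**Definition 3.1.** An *edit system* consists of a set $X$, a set of inputs $X_0\subseteq X$ with a neighbor relation, and a finite nonempty set $E$ of commuting maps $X\to X$ called *edits*. For a multiset $H$ of edits, $x^H$ is the result of applying them to $x$. We require that any neighbors $x,x'$ satisfy $x^H=(x')^{H'}$ for some $H,H'$ with $|H|,|H'|\le4$.

An algorithm is *$q$-local* if each run, on a point $y$ with fixed coins, names at most $q$ *touched* edits with the following property: the output on $y^H$, with the same coins, equals the output on $y$ whenever $H$ contains no touched edit. Every algorithm is $|E|$-local.

Throughout this section, let
$$J=\lceil 2c/\eta\rceil,\qquad t=\Big\lceil\frac{64}\varepsilon\ln\frac{12J}\beta\Big\rceil.$$

**Theorem 3.2.** *Let $f:X\to[0,\infty)$ change by at most $\Delta>0$ under any edit, and let $f\le M$ on $X_0$. Let $\mathcal A$ be $q$-local. Suppose that $\mathcal A$ meets the bounds of Definition 1.1 with probability at least $3/5$ at every $x^H$ with $x\in X_0$ and $|H|\le4t$. Then there is an algorithm $\mathcal A'$ such that:*

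1. *(Privacy) $\mathcal A'$ is $\varepsilon$-DP.*
2. *(Accuracy) Inequality (1) holds with probability at least $1-\beta$.*
3. *(Resource) $\mathcal A'$ fixes $m=O\big(t\log(|E|+1)+\log(1+M/\Delta)\big)$ coin sequences for $\mathcal A$. It runs $\mathcal A$ with each of them at no more than $1+3J(B+1)^{4t}$ points $x^H$, where $|H|\le4t$ and $B=\min(mq,|E|)$.*

*Proof.* The algorithm is Algorithm 1 below. Privacy is Lemma 3.5, and accuracy is Lemma 3.6. Step 3 of the algorithm computes at most $3J$ envelopes, so the resource bound follows from Lemma 3.3. ∎

### 3.1 A Locally Computable Envelope

For $b:X\to\{-t,t\}$, define
$$b^\uparrow(y)=\max_{H}\big[b(y^{H})-|H|\big],\qquad \sigma(x)=\min_H\big[b^\uparrow(x^H)+|H|\big].$$
We call $\sigma$ the *envelope* of $b$. Both functions take values in $[-t,t]$. Comparing with $H=\emptyset$ shows that every optimal $H$ in either formula has size at most $2t$. Also, increasing $b$ pointwise cannot decrease $\sigma$.

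**Lemma 3.3.**

1. *One edit changes $\sigma$ by at most 1. Hence $|\sigma(x)-\sigma(x')|\le8$ for neighbors $x,x'$.*
2. *The value $\sigma(x)$ depends only on the values $b(x^H)$ with $|H|\le4t$. If they are all equal, then $\sigma(x)$ equals them.*
3. *If $b$ is computed by a deterministic $B$-local algorithm, then $\sigma(x)$ can be computed with at most $(B+1)^{4t}$ evaluations of $b$, at points $x^H$ with $|H|\le4t$.*

*Proof.* (1) Let $e$ be an edit. Restricting the maximum to multisets that contain $e$ gives $b^\uparrow(y^e)\le b^\uparrow(y)+1$ for every $y$. Since edits commute,
$$\sigma(x^e)=\min_H\big[b^\uparrow((x^H)^e)+|H|\big]\le\sigma(x)+1.$$
Restricting the minimum to multisets that contain $e$ gives $\sigma(x)\le\sigma(x^e)+1$.

(2) This follows from the bound of $2t$ on the size of the optimizers.

(3) To compute $b^\uparrow(y)$, build a tree of multisets with root $\emptyset$ and depth at most $2t$. The children of a node $H$ are obtained by adding one edit touched by the run at $y^H$.

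Let $H^*$ be a maximizer, and let $H$ be a largest node of the tree contained in $H^*$. Then $H^*-H$ contains no edit touched at $y^H$, since otherwise a child of $H$ would be contained in $H^*$. Thus $b(y^H)=b(y^{H^*})$. As $|H|\le|H^*|$, the node $H$ is also a maximizer.

To compute $\sigma(x)$, build a second tree with root $\emptyset$ and depth at most $2t$. At a node $H$, use the first search to find a maximizer $K$ for $b^\uparrow(x^H)$. The children of $H$ are obtained by adding one edit touched by the *single* run at $x^{H+K}$.

Let $H^*$ be a minimizer, and let $H$ be a largest node contained in $H^*$. As before, $H^*-H$ contains no edit touched at $x^{H+K}$. Therefore
$$b^\uparrow(x^{H^*})\ \ge\ b(x^{H^*+K})-|K|\ =\ b(x^{H+K})-|K|\ =\ b^\uparrow(x^H).$$
So $H$ is also a minimizer. Each tree has at most $(B+1)^{2t}$ nodes. ∎

### 3.2 The Mechanism

Define the increasing affine map
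$$\psi(v)=c(v+\kappa+16t\Delta)+\kappa,$$
and let $\theta_0=-\kappa-4t\Delta$. For $v\ge\theta_0$, the gap
$$\psi(v)-v=(c-1)(v+\kappa+16t\Delta)+2\kappa+16t\Delta\tag{2}$$
is nondecreasing in $v$ and at least $2\kappa+16t\Delta$.

Let $\theta_0<\theta_1<\dots<\theta_J=\psi(\theta_0)$ be equally spaced, and continue by $\theta_{l+J}=\psi(\theta_l)$. Let $N$ be the least index with $\theta_N>c(M+4t\Delta)+\kappa$. By (2), $N=O(cJ(1+M/\Delta))$. Set $\delta_0=\varepsilon\beta/(30N)$, and let $m$ be the least odd integer with
$$m\ge50\big(4t\ln(|E|+1)+\ln(1/\delta_0)\big).$$
Since $\log(cJ/(\varepsilon\beta))=O(t)$, this agrees with the bound on $m$ in Theorem 3.2.

> **Algorithm 1** (input $x$)
>
> 1. With probability $\beta/3$, output $\theta_{j+1}$ for a uniform $j\in\{0,\dots,N-1\}$ and stop.
> 2. Fix $m$ independent coin sequences. Let $a(y)$ be the median of the $m$ outputs of $\mathcal A$ on $y$. Let $b_l(y)=t$ if $a(y)\ge\theta_l$, and $b_l(y)=-t$ otherwise.
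> 3. For each $l$ with $\theta_l\in[\psi^{-1}(a(x)),\psi(a(x))]$, compute the envelope $\sigma_l$ of $b_l$ at $x$. Set $\sigma_l=t$ for thresholds below this range, and $\sigma_l=-t$ for those above it.
> 4. For $0\le j<N$, let
> $$P_j=\sum_{i\ge0}[\sigma_{j+1+iJ}]_+\ +\sum_{0\le i\le j/J}[-\sigma_{j-iJ}]_+.$$
> Output $\theta_{j+1}$ with probability proportional to $e^{-\varepsilon P_j/64}$.

The function $a$ is $B$-local, since we may take the union of the touched sets of its $m$ runs. The range in Step 3 contains at most three thresholds from each residue class modulo $J$.

For the analysis, let $\tilde a(y)$ be $a(y)$ clipped to $[f(y)-\kappa,\,cf(y)+\kappa]$. The *ideal mechanism* uses $\tilde a$ in place of $a$ and uses the true envelope for every $l$. For $|H|\le4t$, the value $\tilde a(x^H)$ lies in
$$I(x)=\big[f(x)-4t\Delta-\kappa,\ c(f(x)+4t\Delta)+\kappa\big].$$
By Lemma 3.3(2), the ideal mechanism therefore has
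$$\sigma_l(x)=t\ \text{ if }\theta_l\le\min I(x),\qquad \sigma_l(x)=-t\ \text{ if }\theta_l>\max I(x).\tag{3}$$

**Lemma 3.4.** *On every input, the output distributions of Algorithm 1 and the ideal mechanism are within total variation distance $\delta_0$.*

*Proof.* At each $x^H$ with $|H|\le4t$, Hoeffding's inequality gives $\Pr[a\ne\tilde a]\le e^{-m/50}$. There are at most $(|E|+1)^{4t}$ such points. So with probability at least $1-\delta_0$, the functions $a$ and $\tilde a$ agree on all of them.

In that case, the envelopes computed in Step 3 equal the ideal ones. Moreover, $a(x)\in I(x)$ and $\max I(x)\le\psi(\min I(x))$. Hence $I(x)\subseteq[\psi^{-1}(a(x)),\psi(a(x))]$, and by (3) the remaining values $\sigma_l$ also equal the ideal ones. ∎

**Lemma 3.5 (Privacy).** *Algorithm 1 is $\varepsilon$-DP.*

*Proof.* Fix the coins of Step 2 and consider the ideal mechanism. Let $x,x'$ be neighbors with $f(x)\le f(x')$, and let $v=\min I(x)$. Since $f(x')\le f(x)+8\Delta$, both $I(x)$ and $I(x')$ lie in $[v,\psi(v)]$.

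By (3), $\sigma_l(x)=\sigma_l(x')$ unless $\theta_l\in(v,\psi(v)]$. This interval contains at most one threshold from each residue class, because $\theta_l>v$ implies $\theta_{l+J}>\psi(v)$. So at most one term changes in each of the two sums defining $P_j$. By Lemma 3.3(1), $P_j$ changes by at most 16. By Fact 2.2, the ideal mechanism is $(\varepsilon/2)$-DP.

The ideal mechanism gives each output probability at least $\beta/(3N)=10\delta_0/\varepsilon$. By Lemma 3.4, the corresponding probability under Algorithm 1 is within a factor $1\pm\varepsilon/10$ of it. The lemma follows from $\frac{1+\varepsilon/10}{1-\varepsilon/10}\le e^{\varepsilon/2}$. ∎

**Lemma 3.6 (Accuracy).** *The output of Algorithm 1 satisfies (1) with probability at least $1-\beta$.*

*Proof.* Consider Step 4 of the ideal mechanism. The sequence $\sigma_l(x)$ is nonincreasing, with $\sigma_0=t$ and $\sigma_N=-t$. So some $j<N$ has $\sigma_j\ge0\ge\sigma_{j+1}$, and this $j$ has $P_j=0$.

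Call $j$ *bad* if $\theta_{j+1}\le\min I(x)$ or $\theta_j>\max I(x)$. Split the bad indices on each side into consecutive blocks of $J$, moving away from $I(x)$. By (3), every index in the $i$-th block has $P_j\ge it$. A bad index is therefore chosen with probability at most
$$2J\sum_{i\ge1}e^{-\varepsilon it/64}\le4Je^{-\varepsilon t/64}\le\beta/3.$$

If $j$ is not bad, then $\theta_{j+1}>\min I(x)$, which is the lower bound in (1). Also $\theta_j\le U:=\max I(x)$. The thresholds are equally spaced between $\theta_{iJ}$ and $\theta_{(i+1)J}$, so (2) gives
$$\theta_{j+1}-\theta_j\le\frac{\psi(U)-U}{J}=\frac cJ\Big[(c-1)(f(x)+4t\Delta)+2\kappa+16t\Delta\Big].$$
This is at most $\eta(c-1)f(x)+\eta\kappa+8ct\Delta$. Adding $U$ gives the upper bound in (1). Accounting for Step 1 and Lemma 3.4, the total failure probability is at most $2\beta/3+\delta_0\le\beta$. ∎

## 4 Private Sublinear-time Algorithms

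### 4.1 Queries to a String

*Proof of Theorem 1.2.* Fix any symbol $\bot\in\Sigma$, and let the $i$-th edit overwrite position $i$ with $\bot$. These edits commute and change $f$ by at most $\Delta$. Neighbors become equal after one edit each. A run touches the edits of the positions it reads, so $\mathcal A$ is $q$-local.

Apply Theorem 3.2 with $|E|=n$. Then $m=O(t\log n)$ and $J\le e^t$, which gives the stated number of runs. A query to $x^H$ costs at most one query to $x$. ∎

The work outside the runs is polynomial in $N$ and in their number. So a polynomial-time algorithm becomes one that runs in time $n^{O(t)}$.

**Corollary 4.1.** *In Theorem 1.2, suppose that $M\le n\Delta$. Let $\gamma\in(0,1]$ and $n\ge\lceil t/\gamma\rceil$. Then there is an $\varepsilon$-DP algorithm that makes $(t/\gamma)^{O(t)}$ runs of $\mathcal A$ and satisfies (1) with probability $1-\beta$, with $t\Delta$ replaced by $2\gamma n\Delta$.*

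*Proof.* Split the positions into $G=\lceil t/\gamma\rceil$ groups of size at most $2n/G$. Let each edit overwrite one group with $\bot$. An edit changes $f$ by at most $2n\Delta/G$. Apply Theorem 3.2 with $|E|=G$. ∎

**Remark 4.2.** The same proof gives *node* privacy in the adjacency matrix model, if an edit deletes all edges that meet a group of vertices. For constant parameters, every estimator of matching size or vertex cover size in that model can therefore be made node-private. It loses an additive $O(\gamma n)$, an arbitrarily small amount in its ratio, and a constant factor in its query complexity.

### 4.2 Queries to a Graph

The *general graph model* allows degree queries, pair queries, and queries for the $i$-th neighbor of a vertex, with the lists in arbitrary order. Here one edge affects two degrees and can shift two entire lists, so we need different edits.

**Corollary 4.3.** *Let $f$ be a nonnegative graph parameter that is invariant under isomorphism and under adding isolated vertices. Suppose that it has edge sensitivity $\Delta$ and is at most $\mathrm{poly}(n)\Delta$ on $n$-vertex graphs. Let $\mathcal A$ be a $(c,\kappa)$-approximation on graphs with $2n$ vertices that makes $q$ queries in the general graph model. Then there is an $\varepsilon$-edge-DP algorithm for $n$-vertex graphs that makes $(qt\log n)^{O(t)}$ queries and satisfies (1) with probability $1-\beta$, with $\Delta$ replaced by $3\Delta$.*

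*Proof.* If $q>n/(400t)$, read the whole graph and apply Theorem 1.2 to its adjacency matrix. So assume $q\le n/(400t)$.

*Edits.* Let $X$ consist of graphs on $[n]$ with ordered adjacency lists that may also contain blank slots. Inputs have no blanks. The edit $\mathrm{erase}\{u,v\}$ replaces both entries of the edge $\{u,v\}$ by blanks, if that edge is present. The edit $\mathrm{pad}(v)$ appends a blank to the list of $v$. These edits commute.

For $y\in X$, let $G(y)$ be the graph in which every blank leads to its own new vertex of degree one. Set $f(y)=f(G(y))$. An edit changes $f$ by at most $3\Delta$.

*Neighbors.* The private algorithm first permutes every list uniformly at random, sampling the permutations as it needs them. Let $G'=G+\{u,v\}$. We can couple the random orders so that the list of $u$ in $G'$ is obtained from its list in $G$ by appending $v$ and swapping it with a uniform position. We do the same for the list of $v$, and keep all other lists equal.

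Erase the at most two displaced edges in both graphs. Then erase $\{u,v\}$ in $G'$, and pad $u$ and $v$ in $G$. The results coincide, and we used at most four edits on each side. We may thus declare such coupled pairs to be neighbors in Definition 3.1. Privacy for every coupled pair implies edge privacy, by averaging over the coupling.

*Running $\mathcal A$.* Let $y$ have at most $8t$ blanks. Realize $G(y)$ on $[2n]$ by assigning the blanks to distinct random vertices in $\{n+1,\dots,2n\}$, which we call *extra* vertices.

We simulate $\mathcal A$ on this graph lazily. When a neighbor query first meets a blank, we assign it a uniform extra vertex that has not appeared before. When an extra vertex first appears in a query rather than an answer, we treat it as isolated. The latter decision is wrong with conditional probability at most $8t/(n-2q)$, and it is made at most $2q$ times. So the simulation deviates with probability less than $1/20$, and it succeeds with probability at least $3/5$.

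A degree or neighbor query at $v\in[n]$ touches $\mathrm{pad}(v)$. A pair query, or a neighbor query that returns an edge, touches the corresponding erasure. No other edit affects the answers. The simulation is thus $2q$-local, and Theorem 3.2 applies. ∎

### 4.3 Algorithms with Few Rounds

*Proof of Theorem 1.5.* Let $m=\lceil200\ln(2|Y|/\beta)\rceil$ and $\Lambda=\lceil Cq^4m/\varepsilon\rceil$, for a large constant $C$. Let $R_l=\Lambda^{r+1-l}$.

We construct sets of positions $H_1,\dots,H_r$ in order. A *masked run* of $\mathcal A$ uses fresh coins. In round $l$, it receives $\bot$ for requested positions in $H_1\cup\dots\cup H_l$, and it reads the other requested positions from $x$.

To construct $H_l$, start $R_l$ masked runs and stop each one as soon as it has made its round-$l$ requests. This needs only $H_1,\dots,H_{l-1}$. Let $H_l$ be the set of positions requested in round $l$. After constructing $H_r$, perform one complete masked run. Call its output $\mathcal B(x)$.

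Given $H_1,\dots,H_{l-1}$, let $p_{l,i}$ be the probability that a masked run requests position $i$ in round $l$. At most $2R_l/\Lambda$ runs are started after $H_l$ is constructed.

*Stability.* Each of those later runs reads $x_i$ in round $l$ with conditional probability at most $p_{l,i}(1-p_{l,i})^{R_l}\le1/R_l$. So $x_i$ is read at all with probability at most $\xi:=2r/\Lambda$. If $x'$ differs from $x$ only at $i$, the two executions with the same coins agree unless $x_i$ is read. Hence $\mathcal B(x)$ and $\mathcal B(x')$ are within total variation distance $\xi$.

*Validity.* Let $\tau_l=\Lambda/(200rqR_l)$. At most $q/\tau_l$ positions have $p_{l,i}>\tau_l$, and $H_l$ misses each of them with probability at most $e^{-\tau_lR_l}$. The probability of any such miss, over all $l$, is at most
$$200r^2q^2\Lambda^re^{-\Lambda/(200rq)}\le1/100,$$
because $r\le q$ and $\Lambda\ge Cq^4$.

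Let $H=\bigcup_lH_l$. This set has size at most $2q\Lambda^r$ and is independent of the coins of the final run. The final run coincides with a run of $\mathcal A$ on $x^H$ unless, in some round $l$, it requests a position of $H\setminus(H_1\cup\dots\cup H_l)$. There are at most $2qR_l/\Lambda$ such positions. If there was no miss, each is requested with probability at most $\tau_l$. The total over all rounds is at most $1/100$. With $k=2mq\Lambda^r$, the hypothesis on $I$ now gives $\Pr[\mathcal B(x)\in I]\ge2/3-2/100>3/5$.

*Aggregation.* The algorithm $\mathcal A'$ takes $m$ independent samples of $\mathcal B(x)$, using at most $k$ queries. For $y\in Y$, let $P_y$ be the larger of the number of samples below $y$ and the number above $y$. It outputs $y$ with probability proportional to $e^{-P_y}$.

By Hoeffding's inequality, with probability $1-\beta/2$ at least $0.55m$ samples lie in $I$. Then every $y\notin I$ has $P_y\ge0.55m$, while a median has $P_y\le m/2$. So the output lies outside $I$ with further probability at most $|Y|e^{-m/20}\le\beta/2$.

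For privacy, write the laws of $\mathcal B(x)$ and $\mathcal B(x')$ as $(1-\xi)\mu+\xi\nu$ and $(1-\xi)\mu+\xi\nu'$. On either input, the samples can be generated by drawing $m$ samples from $\mu$ and replacing each independently with probability $\xi$. Replacing $d$ samples changes each output probability by a factor of at most $e^{2d}$. So on either input, the ratio of an output probability to its value under $\mu^m$ lies between
$$(1-\xi+\xi e^{-2})^m\ge e^{-2\xi m}\quad\text{and}\quad(1-\xi+\xi e^2)^m\le e^{7\xi m}.$$
The privacy loss is at most $9\xi m\le\varepsilon$. ∎

## 5 Private Streaming Algorithms

In a turnstile stream, each update adds $0$ or $\pm1$ to one coordinate of a vector $x\in\mathbb Z^n$. Neighboring streams differ in one update. With fixed coins, the state of a linear sketch depends only on $x$. We release one estimate at the end of the stream.

**Corollary 5.1.** *Let $c$ and $\eta$ be constants. Suppose that one update changes $f\ge0$ by at most $\Delta$, and that $f\le\mathrm{poly}(n)\Delta$ on streams of length $T$. Suppose a linear sketch with $S$ bits, including its seed, is a $(c,\kappa)$-approximation on streams of length at most $T+4t$. Then an $\varepsilon$-DP streaming algorithm satisfies (1) with probability $1-\beta$ using $O(St\log n)$ bits.*

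*Proof.* Let the $i$-th edit add 1 to coordinate $i$. The vectors of two neighboring streams reach their coordinatewise maximum within two edits each. During the stream, keep the $m=O(t\log n)$ sketches of Theorem 3.2. At the end, evaluate $a(x^H)$ by applying $H$ to scratch copies of them. Enumerating the multisets in the two envelope formulas takes $O(t\log n)$ more bits. ∎

The space overhead is linear in $t$, although the final computation takes time $n^{O(t)}$. The sketch need not be tunable.

## 6 The Exponent Is Optimal

We now prove Theorem 1.3. Let $d=R^2$ and $Q=\lfloor R^{s/4}\rfloor$. The choice of $s$ gives $s\ge1$ and $1/\beta<5e^{s+1}$. Set
$$h=\lceil24Q^2/\beta\rceil,\qquad V=(d+1)^3h,\qquad L=\lceil4QV/\beta\rceil+2Q+1.$$

### 6.1 The Function

An input consists of a string $z$ of $d$ symbols and a table. Symbols of $z$ other than 1 are read as 0. The table has a start cell and cells with addresses $1,\dots,L$. A cell may hold a blank, a bit, an address, or a pair of addresses. Each cell is stored in $2R+1$ copies and is decoded by majority, or as a blank if there is no majority. Thus $n=d+(L+1)(2R+1)=R^{\Theta(s)}$, and $n\ge1/\beta$.

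The procedure $\mathcal T$ begins at the address in the start cell. For $i=1,\dots,d$, it reads a pair of addresses from the current cell and moves to the one selected by $z_i$. It outputs 1 if the final cell holds the bit 1. In every other case, including a cell of the wrong type, it outputs 0. It makes $O(dR)=O(R^3)$ queries.

Let $D_b(x)$ be the Hamming distance from $x$ to $\mathcal T^{-1}(b)$, and let $u=R/(2c^2)$. Define $f(x)$ to be
$$cu+\tfrac12\big(D_0(x)-D_1(x)\big),\quad\text{clipped to }[u,\,c^2u].$$
This function has sensitivity at most 1. If $\mathcal T(x)=0$, then $f(x)\in[u,cu]$. If $\mathcal T(x)=1$, then $f(x)\in[cu,c^2u]$. Returning the upper endpoint is a $(c,0)$-approximation, which proves part 1.

Call $x$ *$b$-deep* if $\mathcal T=b$ on every input within distance $R$ of $x$. Then $f=u$ on 0-deep inputs, and $f=c^2u$ on 1-deep inputs. The bound on $\kappa'$ in part 2 says that $c'u+\kappa'<c^2u-\kappa'$. So by thresholding an algorithm as in part 2, we obtain an $(\varepsilon,\delta)$-DP algorithm $\mathcal M$ that outputs $b$ with probability at least $1-\beta$ on every $b$-deep input. Suppose for contradiction that $\mathcal M$ makes at most $Q$ queries.

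### 6.2 Tables That Hide Their Program

Fix $w\in\{0,1\}^d$ and $S\subseteq[d]$. Let $O:\{0,1\}^d\to\{0,1\}$ be a function such that $O(y)$ is determined by two counts: the number of positions where $y$ differs from $w$, and the number of those positions in $S$.

A *random table for $O$* is built as follows. There are $V$ nodes $(i,\pi,g)$, where $0\le i\le d$ is a layer, $\pi\in\{0,\dots,d\}^2$ is a pair of counts, and $g\in[h]$ is a tag. Each node with $i<d$ has a successor for each possible next bit. The successor lies in layer $i+1$, has the correctly updated counts (capped at $d$), and has an independent uniform tag.

Place the nodes at distinct uniformly random addresses. The cell of a node with $i<d$ holds the addresses of its two successors. The cell of a node in layer $d$ holds the value of $O$ given by its counts, or 0 if those counts cannot occur. The start cell points to $(0,(0,0),1)$, and all remaining cells are blank. With this table, $\mathcal T$ outputs $O(z)$.

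**Lemma 6.1.** *There is an algorithm $\mathcal M'$ that receives $z$, makes at most $Q$ oracle queries to $O$, and has the following property. For every $z$ and every $O$ as above, its output is within total variation distance $\beta/2$ of the output of $\mathcal M$ on $z$ and a random table for $O$.*

*Proof.* The algorithm $\mathcal M'$ simulates the table while labeling some strings of length at most $d$ with addresses. It labels the empty string with a uniform address, and reports this address as the start cell. An address is *seen* once it has been queried or reported. A first query to an address is answered as follows, and repeated queries are answered consistently.

- If the address labels a string $y$ with $|y|<d$, label $y0$ and $y1$ with distinct uniform unseen addresses, and report them.
- If it labels a string $y$ with $|y|=d$, report $O(y)$.
- Otherwise report a blank.

Now reveal the real table one query at a time. Its answers have exactly this distribution until one of two events occurs.

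The first event is that a query to an unseen address finds a node. At most $2Q+1$ addresses are ever seen, and the nodes not yet revealed are placed uniformly among the unseen addresses. So this event has total probability at most $QV/(L-2Q-1)\le\beta/4$.

The second event is that a newly revealed successor is a node that was already revealed. Its tag is uniform and independent of the past. So this event has total probability at most $2Q(2Q+1)/h\le\beta/4$. ∎

### 6.3 The Hybrid Argument

Choose $w\in\{0,1\}^d$ uniformly. Independently, choose a uniform $S\subseteq[d]$ of size $s$. Let $w^S$ be $w$ with the positions in $S$ flipped. Define three functions:

- $O_0$ is identically 0.
- $O_1(y)=1$ if and only if $y$ is within distance $R$ of $w$.
- $O_S(y)=1$ if and only if $O_1(y)=1$ and $y$ differs from $w$ in fewer than $s/2$ positions of $S$.

Let $p_1,p_2,p_3,p_4$ be the probabilities that $\mathcal M$ outputs 1 when its input consists of the following string and a random table for the following function:
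$$(w,O_1),\qquad(w,O_S),\qquad(w^S,O_S),\qquad(w^S,O_0).$$

*The ends.* Changing at most $R$ symbols leaves the decoded table unchanged and moves $z$ by at most $R$. So the first input is always 1-deep, and the last is always 0-deep. Hence $p_1\ge1-\beta$ and $p_4\le\beta$.

*The outer steps.* For a fixed set of at most $2R$ positions, the probability that it contains at least $s/2$ elements of $S$ is at most
$$\binom s{\lceil s/2\rceil}\Big(\frac{2R}d\Big)^{\lceil s/2\rceil}\le\Big(\frac8R\Big)^{s/2}.\tag{4}$$

Run $\mathcal M'$ on $z=w$ with oracle $O_1$. Its queries are independent of $S$. A query $y$ has $O_S(y)\ne O_1(y)$ only if $y$ is within distance $R$ of $z$ and differs from $z$ in at least $s/2$ positions of $S$.

Similarly, run $\mathcal M'$ on $z=w^S$ with oracle $O_0$. This $z$ is uniform and independent of $S$, so the queries are again independent of $S$. A query $y$ has $O_S(y)\ne0$ only if $y$ is within distance $R+s\le2R$ of $z$ and differs from $z$ in more than $s/2$ positions of $S$.

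By (4), in either case, replacing the oracle by $O_S$ changes the execution with probability at most
$$Q(8/R)^{s/2}\le(64/R)^{s/4}\le(10e^2)^{-s}\le\beta/2,$$
provided that $R_0\ge64(10e^2)^4$. Applying Lemma 6.1 on both sides of each comparison gives
$$p_2\ge1-\tfrac52\beta\ge\tfrac78,\qquad p_3\le\tfrac52\beta.$$

*The middle step.* The second and third inputs can use the same table, and then they differ in exactly $s$ positions. By Fact 2.1,
$$p_2\le e^{\varepsilon s}\Big(p_3+\frac\delta\varepsilon\Big)\le\frac1{5\beta}\cdot\frac72\beta=\frac7{10}.$$
This contradiction proves Theorem 1.3. ∎

*Proof of Corollary 1.4.* We may assume that $a$ is a positive integer. For a large integer $s$, apply Theorem 1.3 with $c=2$, $\varepsilon=1$, $\beta=e^{-s}/5$ and $R=s^{a+1}$. Then $\log n=\Theta(s\log s)$, so $R$ is polylogarithmic in $n$ and $R=\omega(\log^an)$. Also $1/n\le\beta$ and $R^{s/4}=n^{\Omega(1)}$. ∎

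**Remark 6.2.** The argument also applies without tables. Take inputs of $d$ bits, let $\mathcal T$ be one of $O_0,O_1,O_S$, and define $f$ from $\mathcal T$ as in Section 6.1. A black-box transformation is then an oracle algorithm like $\mathcal M'$, so it needs $d^{\Omega(s)}$ calls. The exponent in the first row of Table 1 is thus optimal among black-box transformations.

## 7 Conclusion and Open Questions

Tunability is not needed to make an approximation algorithm private. For real-valued functions of low sensitivity, the ratio can be preserved at a cost whose exponent is $\Theta(\varepsilon^{-1}\log(1/\beta))$. This cost is polynomial for constant privacy and confidence parameters, and it can be exponential at high confidence.

Two questions remain open. First, suppose an additive error of $\mathrm{poly}(q,1/\varepsilon,\log(n/\beta))$ times the sensitivity is allowed. Can every adaptive algorithm then be made private with polynomially many queries in these parameters? Theorem 1.5 proves this for a constant number of rounds, and Theorem 1.3 does not rule it out in general. Second, our lower bound for polynomial time applies only to black-box transformations. Can it be extended to all transformations under a standard complexity assumption?

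## References

[AD20] H. Asi, J. Duchi. Instance-optimality in differential privacy via approximate inverse sensitivity mechanisms. NeurIPS 2020.

[BFGM25] J. Blocki, H. Fichtenberger, E. Grigorescu, T. Mukherjee. Differential privacy and sublinear time are incompatible sometimes. ITCS 2025. arXiv:2407.07262.

[BGM22] J. Blocki, E. Grigorescu, T. Mukherjee. Privately estimating graph parameters in sublinear time. ICALP 2022.

[BGMZ23] J. Blocki, E. Grigorescu, T. Mukherjee, S. Zhou. How to make your approximation algorithm private. APPROX/RANDOM 2023. arXiv:2210.03831.

[CCD+03] A. Childs, R. Cleve, E. Deotto, E. Farhi, S. Gutmann, D. Spielman. Exponential algorithmic speedup by a quantum walk. STOC 2003.

[DF99] R. Downey, M. Fellows. *Parameterized Complexity*. Springer, 1999.

[DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.

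[DSWZ23] I. Dinur, U. Stemmer, D. Woodruff, S. Zhou. On differential privacy and adaptive data analysis with bounded space. EUROCRYPT 2023.

[ELM26] A. Epasto, X. Lyu, P. Manurangsi. Keeping a secret requires a good memory: space lower-bounds for private algorithms. arXiv:2602.12209.

[GTZ26] N. Gogate, K. Tomashevsky, S. Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229.

[KT00] J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.

[LL86] J.-M. Lasry, P.-L. Lions. A remark on regularization in Hilbert spaces. Israel Journal of Mathematics 55, 1986.

[LRSS25] E. Linder, S. Raskhodnikova, A. Smith, T. Steinke. Privately evaluating untrusted black-box functions. STOC 2025. arXiv:2503.19268.

[MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.

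[NRS07] K. Nissim, S. Raskhodnikova, A. Smith. Smooth sensitivity and sampling in private data analysis. STOC 2007.

[SS25] G. F. Steinke, T. Steinke. Privately estimating black-box statistics. Preprint, 2025.

[Tet22] J. Tětek. Additive noise mechanisms for making randomized approximation algorithms differentially private. arXiv:2211.03695.
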